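\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title[Siegel Disks with No Singular Value on the Boundary]{Unbounded Siegel Disks
 with No Singular Value on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 For every diophantine $\alpha$, we construct an entire function that has an
 unbounded Siegel disk of rotation number $\alpha$, although all of its singular
 values are attracted to an attracting fixed point. In particular, the boundary
 of the disk contains neither a critical point nor a singular value. Such
 functions exist arbitrarily close to $e^{2\pi i\alpha}(e^z-1)$, for which the
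 singular value is known to lie on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Problem 2.86 of \cite{BH}, due to Herman, Baker and Rippon, concerns the Siegel
disk $U$ of $f_\lambda(z)=\lambda(e^z-1)$, where $\lambda=e^{2\pi i\alpha}$. Its
second part asks whether the singular value $-\lambda$ must lie on $\partial U$
when $U$ is unbounded. The issue behind it is what stops a linearization from
extending further. For an invariant Siegel disk $U$ of an arbitrary entire
function, this leads to two questions.
\begin{enumerate}
 \item[(a)] If $U$ is unbounded, does $\partial U$ contain a finite singular
  value?
 \item[(b)] If the rotation number of $U$ is diophantine, does $\partial U$
  contain a critical point or a finite singular value?
\end{enumerate}

For $f_\lambda$, Herman \cite{H} showed that $U$ is unbounded when $\alpha$ is
diophantine, and Rippon \cite{Ri} showed that $-\lambda\in\partial U$ for almost
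every $\alpha$. Rempe \cite{R1}, and independently Buff and Fagella (see
\cite{R2}), answered (a) positively for all exponential maps, and (b) follows for
these maps. Rempe \cite{R2} then gave positive answers to both questions for
functions whose set of singular values is bounded and contained in the Julia set.
He remarked there that it is unclear what to expect when this set is unbounded.
For bounded Siegel disks, positive answers to (b) were obtained under various
hypotheses by Herman \cite{H}, Graczyk and \'Swi\c{a}tek \cite{GS}, Ch\'eritat and
Roesch \cite{CR}, and Benini and Fagella \cite{BF}; the general question is raised
in the introduction of \cite{BF}.

We show that both questions have a negative answer, even for the golden mean. Let
$S(f)$ denote the set of singular values of $f$, that is, the closure in $\C$ of
the set of critical and finite asymptotic values. Let $\HH$ be the set of
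irrational $\alpha$ such that every analytic circle diffeomorphism of rotation
number $\alpha$ is analytically linearizable. It contains all diophantine numbers
and consists of Brjuno numbers \cite{Y}.

\begin{thm}\label{thm:main}
 Let $\alpha\in\HH$ and $\lambda=e^{2\pi i\alpha}$. There is an entire function
 $f$ with $f(0)=0$ and $f'(0)=\lambda$ such that
 \begin{enumerate}
  \item the Siegel disk $U$ of $f$ at $0$ is unbounded;
  \item $S(f)$ is discrete and lies in the basin of an attracting fixed point, so
   that $S(f)\cap\cl U=\emptyset$;
  \item $f$ has no critical points and is injective on $\cl U$.
 \end{enumerate}
 Moreover, $f$ can be chosen arbitrarily close to $f_\lambda$ in the topology of
 locally uniform convergence.
\end{thm}

The singular values of this function are asymptotic values. That feature is not
responsible for the phenomenon, as our second result shows.

\begin{thm}\label{thm:crit}
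 Let $\alpha$ be any irrational number. There is a transcendental entire function
 $f$ without finite asymptotic values such that $f(0)=0$,
 $f'(0)=e^{2\pi i\alpha}$, and $S(f)$ is discrete and lies in the basin of an
 attracting fixed point. If $\alpha$ is of bounded type, then the Siegel disk of
 $f$ at $0$ is unbounded.
\end{thm}

So an entire function can have an irrationally indifferent fixed point of any
prescribed multiplier without having a singular value in its Julia set.

The function in Theorem~\ref{thm:main} is an infinite composition of exponential
maps. At each finite stage, all singular values but one are attracted, and the
Siegel disk forces the remaining one to have an unbounded orbit. Composing with a
further exponential map, very close to the identity, moves this orbit into the
attracting basin. The price is one new singular value, which is very large. In the
limit, the singular value responsible for the disk has been pushed to infinity.

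The method gives no control of growth. We do not know whether (a) or (b) can fail
for a function of finite order.

\section{Proof of Theorem \ref{thm:main}}

The survey \cite{B} contains the background on iteration that we need. We write
$\D_r(z)$ for the open disk of radius $r$ about $z$, and $\D_r=\D_r(0)$. The
following known facts will be used for a nonlinear entire function $g$ with an
invariant Siegel disk $U$.
\begin{enumerate}
 \item[(F1)] $\partial U$ lies in the closure of $\bigcup_{n\geq0}g^n(S(g))$
  \cite[Theorem 7]{B}.
 \item[(F2)] If $U$ is bounded, its rotation number is in $\HH$, and $g$ is
  injective on $\cl U$, then $\partial U$ contains a critical point of $g$. This
  is Herman's theorem \cite{H}; see \cite[Section 1]{R2} for the version with
  $\HH$.
 \item[(F3)] If $S(g)$ is finite, then $g$ has no wandering domains
  \cite{EL,GK}. By the classification of periodic components, the closure of a
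  bounded orbit in the Fatou set then meets $J(g)$ in at most finitely many
  points.
\end{enumerate}

Our building blocks are the maps
\[ E_\eps(z):=\frac{e^{\eps z}-1}{\eps}\quad(\eps\neq0),\qquad E_0(z):=z . \]
They depend holomorphically on $\eps\in\C$ and fix $0$ with derivative $1$. For
$\eps\neq0$, the map $E_\eps$ is a universal covering of
$\C\setminus\{-1/\eps\}$. Note that $f_\lambda=\lambda E_1$.

The first proposition says that any orbit which reaches far enough can be steered
into a given disk. It is a form of the usual normal families argument for active
singular values.

\begin{prop}\label{prop:capture}
 For every open disk $B$ and every $r>0$ there is $M>0$ with the following
 property. If $F$ is entire and $|F^n(s)|>M$ for some $s\in\C$ and $n\geq0$, then
 there is $\eps$ with $0<|\eps|<r$ such that
 \[ (E_\eps\circ F)^n\bigl(E_\eps(s)\bigr)\in B. \]
\end{prop}

\begin{proof}
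 The function $w(\eps):=(E_\eps\circ F)^n(E_\eps(s))$ is entire, and
 $w(0)=F^n(s)$. Since $w(\eps)$ is a value of $E_\eps$, the function
 $1+\eps w(\eps)$ has no zeros.

 If the claim fails, there is a sequence $w_m$ of such functions with
 $w_m(0)\to\infty$ that omit $B$ on $\D_r\setminus\{0\}$, and hence on $\D_r$.
 Let $b$ be the center of $B$. The functions $1/(w_m-b)$ are uniformly bounded and
 zero-free on $\D_r$, and tend to $0$ at the origin. By the theorems of Montel and
 Hurwitz, they tend to $0$ locally uniformly. So, for large $m$, we have
 $|1+\eps w_m(\eps)|\geq2$ on the circle $|\eps|=r/2$. By the minimum principle,
 this inequality also holds at $\eps=0$, which is absurd.
\end{proof}

Next we create an attracting basin that contains a half-strip.

\begin{prop}\label{prop:trap}
 Let $|\lambda|=1$. There are arbitrarily large $b\in\C$ such that
 $E_{-1/b}\circ f_\lambda$ maps
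 \[ \Pi:=\{z:\re z>\re b-1,\ |\im z-\im b|<1\} \]
 into $K:=\cl{\D_{1/4}(b)}$.
\end{prop}

\begin{proof}
 Let $x$ be large. As $y$ runs through $[0,4\pi]$, the argument of
 $\lambda e^{x+iy}/(x+iy)$ increases by more than $2\pi$. So we can choose
 $b=x+iy$ with $y$ in this interval and $\lambda e^b/b>0$. For $z\in\Pi$ we have
 $\re e^{z-b}\geq e^{-1}\cos1>1/6$, and therefore
 \[ \bigl|E_{-1/b}(f_\lambda(z))-b\bigr|
    =|b|\exp\Bigl(-\re\frac{\lambda e^z-\lambda}{b}\Bigr)
    \leq|b|\exp\Bigl(\frac{1}{|b|}-\frac{e^x}{6|b|}\Bigr). \]
 The right-hand side tends to $0$ as $x\to\infty$.
\end{proof}

Fix $\alpha\in\HH$, $\lambda=e^{2\pi i\alpha}$ and such a number $b$, and set
$B:=\D_{1/2}(b)$. An entire function $g$ with $g(\D_1(b))\subset B$ has an
attracting fixed point in $B$. Its basin consists of the points whose orbits enter
$B$; we call these points \emph{attracted}. The basin is open and disjoint from
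any Siegel disk of $g$, and hence from the closure of that disk. Recall also that,
as $\alpha$ is a Brjuno number, every fixed point of multiplier $\lambda$ of a
nonlinear entire function is the center of a Siegel disk.

A \emph{chain} of length $k\geq2$ is a sequence of maps
\[ Q_1=f_\lambda,\quad Q_2=E_{-1/b},\quad Q_3=E_{\eps_3},\quad\dots,\quad
   Q_k=E_{\eps_k}, \]
with all $\eps_j\neq0$. Let $b_j$ be the only singular value of $Q_j$; thus
$b_1=-\lambda$, $b_2=b$ and $b_j=-1/\eps_j$ for $j\geq3$. For $0\leq j\leq k$, put
\[ F_j:=Q_j\circ\dots\circ Q_1,\qquad T_{j,k}:=Q_k\circ\dots\circ Q_{j+1}, \]
where an empty composition is the identity. Then $T_{0,k}=F_k=T_{j,k}\circ F_j$,
and $F_k$ fixes $0$ with multiplier $\lambda$. The singular values of a
composition come from those of its factors, so
\begin{equation}\label{eqn:sing}
 S(T_{j,k})\subset\{T_{m,k}(b_m):j<m\leq k\}.
\end{equation}
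Define the \emph{free index} by $i(2):=1$ and $i(k):=k$ for $k\geq3$. We call the
chain \emph{good} if
\begin{enumerate}
 \item[(G1)] $T_{2,k}(K)\subset B$, and
 \item[(G2)] for $1\leq j\leq k$ with $j\neq i(k)$, the orbit of $T_{j,k}(b_j)$
  under $F_k$ enters $B$.
\end{enumerate}
Condition (G1) implies that $F_k(\Pi)\subset B$. The chain of length $2$ is good.

The idea of confining a Siegel disk by curves that run from the singular values to
infinity is taken from \cite{R1,R2}. We use it in the following form.

\begin{prop}\label{prop:inj}
 Let $j\geq1$ and $g=T\circ F_j$, where $T$ is an entire function without critical
 points. Suppose that $g(\Pi)\subset B$ and that $g$ has an invariant Siegel disk
 $U$. Then $Q_j$ is injective on $F_{j-1}(\cl U)$ in each of the following cases:
 \begin{enumerate}
  \item[(i)] $T(b_j)$ is attracted;
  \item[(ii)] $U$ is bounded and $T(b_j)\in J(g)$.
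 \end{enumerate}
\end{prop}

\begin{proof}
 Set $Y:=F_j(\cl U)$, and note that $g^n(T(Y))\subset\cl U$ for all $n\geq0$. We
 claim that there is a curve $\Gamma$ that starts at $b_j$, tends to $\infty$, and
 avoids $Y$.

 In case (i), choose $n$ such that $h:=g^n\circ T$ maps $b_j$ into $B$. The
 horizontal half-line going to the right from $h(b_j)$ lies in $\Pi$. Let $\Gamma$
 be its maximal lift under $h$ starting at $b_j$. Since $h$ has no critical
 points, $\Gamma$ tends to $\infty$, whether or not the whole half-line can be
 lifted. We have $h(\Gamma)\subset\Pi$ and $h(Y)\subset\cl U$, while
 $\Pi\cap\cl U=\emptyset$. So $\Gamma$ avoids $Y$.

 In case (ii), $Y$ is compact. It does not contain $b_j$, because $Q_j$ omits this
 value. Suppose that $b_j$ lies in a bounded component $V$ of $\C\setminus Y$. By
 the maximum principle, the functions $g^n\circ T$ are uniformly bounded on $V$.
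 Then the open set $T(V)$ lies in the Fatou set, although it contains $T(b_j)$.
 Hence $b_j$ lies in the unbounded component of $\C\setminus Y$, and the claim
 follows.

 The connected set $Y$ lies in one component $W$ of $\C\setminus\Gamma$. This
 component is simply connected and does not contain $b_j$. So $Q_j$ is injective
 on each component of $Q_j^{-1}(W)$. One of these components contains the
 connected set $F_{j-1}(\cl U)$.
\end{proof}

The next step extends Herman's argument for $f_\lambda$ to good chains.

\begin{prop}\label{prop:unbdd}
 For a good chain of length $k$, and $i=i(k)$, the point $s:=T_{i,k}(b_i)$ has an
 unbounded orbit under $F_k$.
\end{prop}

\begin{proof}
 Let $U$ be the Siegel disk of $F_k$ at $0$. By \eqref{eqn:sing} and (G2), the
 function $F_k$ has finitely many singular values, and all of them other than $s$
 are attracted. The closure of an attracted orbit does not meet $\partial U$. So
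 (F1) shows that $\partial U$ lies in the closure of the orbit of $s$.

 Assume that this orbit is bounded. Then $\partial U$ is bounded, and so is $U$,
 since it does not meet $\Pi$. As $\partial U$ is an infinite subset of $J(F_k)$,
 it follows from (F3) that $s\in J(F_k)$.

 Now apply Proposition~\ref{prop:inj} with $T=T_{j,k}$ for $j=1,\dots,k$. Case (i)
 holds for $j\neq i$, and case (ii) holds for $j=i$. Thus $F_k$ is injective on
 $\cl U$. This contradicts (F2), because $F_k$ has no critical points.
\end{proof}

Finally, we need the standard fact that no unexpected singular values appear in a
limit.

\begin{prop}\label{prop:limit}
 Let entire functions $g_k$ converge locally uniformly to a nonconstant function
 $g$. If an open disk $D$ is disjoint from $S(g_k)$ for all large $k$, then it is
 disjoint from $S(g)$.
\end{prop}

\begin{proof}
 Let $z\in g^{-1}(D)$. By Hurwitz's theorem, $g'(z)\neq0$. For large $k$, there is
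 a branch $\varphi_k:D\to\C$ of $g_k^{-1}$ that takes $g_k(z)$ to $z$. These
 branches are univalent, and $\varphi_k'(g_k(z))\to1/g'(z)$. By Koebe's theorem, a
 subsequence converges to a branch of $g^{-1}$ on $D$ that takes $g(z)$ to $z$.
 Hence every component of $g^{-1}(D)$ is mapped conformally onto $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 We extend the chain of length $2$ inductively. Put $R_1:=0$ and $\eta_1:=1$, and
 suppose that a good chain of length $k\geq2$ has been constructed.

 Conditions (G1) and (G2) are open, as they involve only a compact set and
 finitely many finite pieces of orbits. So we can choose
 \[ R_k>\max(R_{k-1}+1,|b_k|)\qquad\text{and}\qquad0<\eta_k\leq\eta_{k-1}/2 \]
 such that the following holds.
 \begin{enumerate}
  \item[$(*)_k$] Let $T_0,\dots,T_k$ be entire functions with
   $|T_j-T_{j,k}|\leq2\eta_k$ on $\D_{R_k}$ for all $j$. Then $T_2(K)\subset B$,
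   and for $1\leq j\leq k$ with $j\neq i(k)$, the orbit of $T_j(b_j)$ under $T_0$
   enters $B$.
 \end{enumerate}
 Take $0<r<1/k$ so small that $|E_\eps\circ T_{j,k}-T_{j,k}|\leq\eta_k$ on
 $\D_{R_k}$ whenever $|\eps|<r$ and $0\leq j\leq k$. Let $s$ be the point from
 Proposition~\ref{prop:unbdd}. By Proposition~\ref{prop:capture}, there is
 $\eps_{k+1}$ with $0<|\eps_{k+1}|<r$ such that the orbit of $E_{\eps_{k+1}}(s)$
 under $E_{\eps_{k+1}}\circ F_k$ enters $B$. Append $Q_{k+1}:=E_{\eps_{k+1}}$ to
 the chain. Then
 \begin{equation}\label{eqn:step}
  |b_{k+1}|>k\qquad\text{and}\qquad
  |T_{j,k+1}-T_{j,k}|\leq\eta_k\ \text{ on }\D_{R_k}\quad(0\leq j\leq k).
 \end{equation}
 The new chain is good. Indeed, (G2) holds for $j=i(k)$ by the choice of
 $\eps_{k+1}$, and the remaining requirements follow from $(*)_k$. This completes
 the induction.

 By \eqref{eqn:step}, the limits $T_j:=\lim_{k\to\infty}T_{j,k}$ exist locally
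 uniformly and satisfy the hypothesis of $(*)_k$ for every $k$. We set $f:=T_0$.
 Then $f(0)=0$, $f'(0)=\lambda$, and $f=T_j\circ F_j$ for all $j$. In particular,
 all $T_j$ are nonconstant, so they have no critical points by Hurwitz's theorem.
 By $(*)_k$, we have $f(\Pi)\subset B$, and all the points
 \[ v_j:=T_j(b_j)\qquad(j\geq1) \]
 are attracted under $f$.

 Since $T_{j,j}$ is the identity, \eqref{eqn:step} also gives
 \begin{equation}\label{eqn:id}
  |T_{j,k}(z)-z|\leq2\eta_j\leq1\qquad(z\in\D_{R_j},\ k\geq j\geq2).
 \end{equation}
 So $T_{j,k}(b_j)$ stays within distance $1$ of $b_j$, and $b_j\to\infty$. Hence
 $v_j\to\infty$. Furthermore, a closed disk that avoids $\{v_m:m>j\}$ also avoids
 the right-hand side of \eqref{eqn:sing} for all large $k$. By
 Proposition~\ref{prop:limit},
 \begin{equation}\label{eqn:limsing}
  S(T_j)\subset\{v_m:m>j\}\qquad(j\geq0).
 \end{equation}
 The case $j=0$ proves assertion (2) of the theorem.

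 Let $U$ be the Siegel disk of $f$ at $0$. Case (i) of
 Proposition~\ref{prop:inj}, with $T=T_j$, applies for every $j\geq1$. So every
 $F_j$ is injective on $\cl U$. Let $z,z'\in\cl U$ be distinct. As $F_j\to f$,
 the distinct points $F_j(z)$ and $F_j(z')$ lie in a disk that does not depend on
 $j$. By \eqref{eqn:id}, $T_j$ tends to the identity locally uniformly, and is
 therefore injective on this disk for large $j$. Thus $f(z)\neq f(z')$, which
 proves (3). Assertion (1) follows from (3) and (F2).

 Finally, $|f-F_2|\leq2\eta_2$ on $\D_{R_2}$, and $F_2\to f_\lambda$ as
 $b\to\infty$. We are free to take $b$ and $R_2$ large and $\eta_2$ small, so $f$
 is as close to $f_\lambda$ as we wish.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}

We repeat the construction, replacing the exponential factors as we go by the
polynomials
\[ E_{\eps,d}(z):=\frac{(1+\eps z/d)^d-1}{\eps}\qquad(d\geq2). \]
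These fix $0$ with derivative $1$ and converge to $E_\eps$ as $d\to\infty$. The
only critical point of $E_{\eps,d}$ is $-d/\eps$, and its critical value is
$-1/\eps$. So the replacement does not change the numbers $b_j$. Two further
results take the place of Herman's theorem.
\begin{enumerate}
 \item[(F4)] For a polynomial of degree at least two, every Cremer point and the
  boundary of every Siegel disk lie in the $\omega$-limit set of some recurrent
  critical point (Ma\~n\'e \cite{M}).
 \item[(F5)] A bounded Siegel disk of an entire function whose rotation number is
  of bounded type has a critical point on its boundary (Graczyk and
  \'Swi\c{a}tek \cite{GS}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
 Let $\lambda=e^{2\pi i\alpha}$, and take $b$ from Proposition~\ref{prop:trap}.
 The chain of length $2$ is the same as before. In a chain of length $k\geq3$, the
 last map is still $Q_k=E_{\eps_k}$, but $Q_1=\lambda E_{1,d_1}$ and
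 $Q_j=E_{\eps_j,d_j}$ for $2\leq j<k$, where $\eps_2=-1/b$. We keep the notation
 and condition (G2). We replace (G1) by $F_k(\cl{\D_1(b)})\subset B$, and the
 corresponding conclusion of $(*)_k$ by $T_0(\cl{\D_1(b)})\subset B$. The chain of
 length $2$ is again good.

 Given a good chain of length $k$, choose $R_k$ and $\eta_k$ as before, and put
 $i=i(k)$. Replace each exponential factor of the chain by the corresponding
 polynomial of degree $d$, and mark the resulting maps with a superscript $d$.
 Observe that $Q_i$ is one of the factors that are replaced, and that
 $F_{i-1}^d=F_{i-1}$ does not depend on $d$. There are $0<r<1/k$ and $d_*$ such
 that
 \[ |E_\eps\circ T^d_{j,k}-T_{j,k}|\leq\eta_k\ \text{ on }\D_{R_k}
    \qquad(|\eps|<r,\ d\geq d_*,\ 0\leq j\leq k). \]
 Let $d\geq d_*$, and consider the polynomial $P:=F_k^d$. Taking $\eps=0$ and
 applying $(*)_k$, we see that $T^d_{j,k}(b_j)$ is attracted under $P$ for all
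 $j\neq i$.

 The fixed point $0$ of $P$ is irrationally indifferent. So (F4) provides a
 recurrent critical point $c$ that is not attracted. By the chain rule, there is
 $j$ such that $F^d_{j-1}(c)$ is the critical point of $Q_j^d$. Then
 $P(c)=T^d_{j,k}(b_j)$, which forces $j=i$. The critical point of $Q_i^d$ tends to
 $\infty$ with $d$, while $F_{i-1}$ is fixed. Hence $c\to\infty$ as $d\to\infty$.

 Since $c$ is recurrent, the orbit of $s:=T^d_{i,k}(b_i)=P(c)$ accumulates at $c$.
 For large $d$, this orbit therefore exceeds in modulus the number $M$ that
 Proposition~\ref{prop:capture} assigns to $B$ and $r$. Fix such a $d$, and apply
 that proposition to $P$ and $s$ to obtain $\eps_{k+1}$. Then
 $Q_1^d,\dots,Q_k^d,E_{\eps_{k+1}}$ is a good chain of length $k+1$, and
 \eqref{eqn:step} holds.

 As before, we obtain limits $T_j$ and $f=T_0$, with $f(0)=0$ and
 $f'(0)=\lambda$. The points $v_j$ are attracted and tend to $\infty$, and
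 \eqref{eqn:limsing} holds. So $S(f)$ is discrete and lies in the attracting
 basin. Each factor is replaced only once. Hence $f=T_j\circ F_j$ for all $j$,
 where $F_j$ is now the composition of the first $j$ polynomial factors. As
 $\deg F_j\to\infty$, the function $f$ is transcendental.

 Suppose that $f$ tends to $w\in\C$ along a curve $\gamma$ to $\infty$. Then
 $F_j(\gamma)$ is also a curve to $\infty$, and $T_j$ tends to $w$ along it. So
 $w\in S(T_j)$ for all $j$, which is impossible by \eqref{eqn:limsing}. Thus $f$
 has no finite asymptotic values.

 If $\alpha$ is of bounded type, then $f$ has a Siegel disk at $0$. All critical
 points of $f$ are attracted, so none of them lies on the boundary of this disk.
 By (F5), the disk is unbounded.
\end{proof}

\end{document}
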